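\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\tbl}{\mathbf{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Smooth elements of Weyl groups and their rank two tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilboa and Lapid classified smooth permutations by the transpositions and $3$-cycles below them in the Bruhat order, and asked about other Weyl groups. We extend their bijection, with its formula for the inverse map, to the smooth and the rationally smooth elements of every finite Weyl group. The image is described by conditions in rank at most three and one condition in type $D_4$. Injectivity holds in every Coxeter group. We also show that a finite Weyl group is simply laced if and only if each of its smooth elements is a product of all the reflections below it, each used once.
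\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $(W,S)$ be a Coxeter system with set of reflections $T$, length function $\ell$ and Bruhat order $\le$. An element $w$ is \emph{rationally smooth} if for each $x\le w$ there are exactly $\ell(w)$ reflections $t$ with $tx\le w$. For a finite Weyl group this means that the complex Schubert variety $X_w$ is rationally smooth \cite{Ca}, and $w$ is called \emph{smooth} if $X_w$ is smooth. The two notions agree in simply laced types.

Gilboa and Lapid \cite[Theorem 1.1]{GL} proved that a smooth permutation can be recovered from the transpositions and $3$-cycles below it, and they determined which sets arise. They asked whether this has an analogue in other Weyl groups. We show that it has one in all of them.

Let $W$ be a finite Weyl group with positive roots $\Phi^+$. By a \emph{parabolic subgroup} we mean any conjugate of a standard one. It inherits positive roots from $\Phi^+$, so it has its own simple roots, length and Bruhat order. Let $\Cc$ be the set of elements $z\ne e$ that lie in an irreducible parabolic subgroup of rank at most two. In $S_n$ these are the transpositions and $3$-cycles. The \emph{table} of $w$ is
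\[
\tbl(w)=\{z\in\Cc:z\le w\},\qquad\text{and we put}\quad \tbl_T(w)=\tbl(w)\cap T.
\]
Given $A\subseteq\Cc$, let $I=\{\alpha\in\Phi^+:s_\alpha\in A\}$. In a simply laced component, write $\alpha\to\beta$ if $\alpha,\beta,\alpha+\beta\in\Phi^+$ and $s_\alpha s_\beta\in A$. Write $\alpha\Rightarrow\beta$ if in addition $\alpha+\beta\notin I$. We call $A$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(L)] For every irreducible parabolic subgroup $P$ of rank at most three, $A\cap P$ is the table in $P$ of a rationally smooth element of $P$.
\item[(D)] If $\alpha,\beta,\gamma,\delta$ are the simple roots of a parabolic subgroup of type $D_4$, with $\delta$ at the centre, then $\alpha\Rightarrow\delta+\beta$ and $\beta\Rightarrow\delta+\gamma$ imply $\alpha\Rightarrow\delta+\gamma$.
\end{itemize}
In rank two, (L) says that $(A\cap P)\cup\{e\}$ is a lower interval of $P$. We call its maximum the \emph{top} of $P$. In rank three, (L) concerns only the Coxeter types $A_3$ and $B_3$, which are made explicit in Theorem \ref{thm:ade} and \S\ref{sec:BF}.

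\begin{theorem}\label{thm:main} [See \S\ref{sec:main}]
Let $W$ be a finite Weyl group. Then $w\mapsto\tbl(w)$ is a bijection from the rationally smooth elements of $W$ onto the admissible subsets of $\Cc$. The element corresponding to $A$ is
\begin{equation}\label{eq:max}
\max\{\tau\in W:\tbl(\tau)=A\}=\max\{\tau\in W:\tbl_T(\tau)=A\cap T,\ \tbl(\tau)\subseteq A\},
\end{equation}
where both sets have a greatest element. It is smooth if and only if the top of every parabolic subgroup of type $B_2$ or $G_2$ is smooth in that subgroup.
\end{theorem}

In simply laced types all the conditions can be phrased in terms of roots.

\begin{theorem}\label{thm:ade} [See \S\ref{sec:ade}]
Let $W$ be a simply laced finite Weyl group. A set $A\subseteq\Cc$ is the table of a smooth element if and only if it satisfies {\rm(D)} and the following conditions on positive roots.
\begin{itemize}
\item[(A1)] Suppose that $\alpha+\beta$ is a root. At least one of $\alpha\to\beta$, $\beta\to\alpha$ holds if and only if $\alpha,\beta\in I$. Both hold if and only if $\alpha+\beta\in I$.
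\item[(A2)] If $\alpha\Rightarrow\beta$, $\alpha'\Rightarrow\beta'$ and $\alpha+\beta=\alpha'+\beta'$, then $(\alpha,\alpha')>0$.
\item[(A3)] Suppose that $\alpha+\beta$, $\beta+\gamma$ and $\alpha+\beta+\gamma$ are roots. Then $\alpha+\beta\to\gamma$ implies $\beta\to\gamma$, and $\alpha\to\beta+\gamma$ implies $\alpha\to\beta$.
\end{itemize}
\end{theorem}

Condition (D) cannot be dropped. In $D_4$, take $I=\{\delta,\alpha_i,\delta+\alpha_i:i\in\mathbb Z/3\}$ with $\alpha_i\Rightarrow\delta+\alpha_{i+1}$ and $\delta+\alpha_i\Rightarrow\alpha_{i+1}$. This satisfies (A1)--(A3) but not (D).

\subsection{}
Injectivity requires neither finiteness nor the whole table.

\begin{theorem}\label{thm:rigid} [See \S\ref{sec:rigid}]
Let $w,w'$ be rationally smooth elements of an arbitrary Coxeter group. If the same elements of $T\cup\{ts:t\in T,\ s\in S\}$ lie below $w$ and below $w'$, then $w=w'$.
\end{theorem}

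\subsection{}
Gilboa and Lapid also asked whether a smooth element of a Weyl group is always the product of the reflections below it. For simply laced $W$ and $A=\tbl(w)$, a total order $\prec$ on $I$, or equivalently on $\tbl_T(w)$, is \emph{compatible} if the following holds whenever $\alpha,\beta\in I$ and $\alpha+\beta$ is a root. If $\alpha+\beta\in I$, it lies between $\alpha$ and $\beta$; and if $\alpha\Rightarrow\beta$, then $\alpha\prec\beta$.

\begin{theorem}\label{thm:prod} [See \S\ref{sec:orders}]
Let $W$ be a finite Weyl group.
\begin{enumerate}
\item If $W$ is simply laced and $w$ is smooth, then $\tbl_T(w)$ has a compatible order. For every such order $t_1\prec\dots\prec t_m$, the elements $e,\ t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_m$ form a saturated chain ending at $w$.
\item If $W$ is not simply laced, then some smooth $w$ is not the product of the elements of $\tbl_T(w)$ in any order.
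\end{enumerate}
\end{theorem}

\subsection{}
In type $A$, the product formula is \cite[Theorem 1.2]{GL}, and the saturated chain is due to Gaetz and Goel \cite{GGo}. The latter authors defined compatible orders in type $D$, conjectured their existence and the product formula, and verified this in $D_4$. Theorem \ref{thm:prod} proves these two assertions. Their conjecture also has a clause about a proposed notion of admissibility, which we do not use. The tangent spaces of smooth Schubert varieties at the identity, that is, the sets $\tbl_T(w)$, are classified for the classical types in \cite{TS}. These sets do not determine $w$.

When $w$ and $w'$ cover a common element, Theorem \ref{thm:rigid} follows from a separation result of Gaetz and Gao \cite[\S3]{GGa}, proved with the nil-Hecke ring. Lemma \ref{lem:face} below also follows from that section of their paper. The study of Bruhat graphs through dihedral cosets goes back to Dyer \cite{Dy1}.

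Admissibility resembles the criterion of Billey and Postnikov \cite{BP}, which tests a given element in small root subsystems. Here the element has to be constructed from the local data. Our induction for doing so is modelled on the wedges of \cite{GL}, and the barriers of \S\ref{sec:ade} are related to the staircase diagrams of \cite{RS2}. All our theorems except Theorem \ref{thm:rigid} use the structure theory recalled in Theorem \ref{thm:RS}.

We do not describe the image, or prove \eqref{eq:max}, beyond finite Weyl groups. No test of bounded rank can work for all Coxeter groups. Indeed, in type $\widetilde A_n$ with $n\ge2$, the set $\{s_i,\ s_is_{i+1}:i\in\mathbb Z/(n+1)\}$ meets each proper parabolic subgroup in the table of a smooth element. A rationally smooth element with this table would be a Coxeter element in which each $s_i$ precedes $s_{i+1}$, which is impossible.

\medskip
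Sections \ref{sec:faces} and \ref{sec:rigid} treat dihedral cosets and injectivity. Sections \ref{sec:ade} and \ref{sec:BF} construct an element from an admissible set. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:orders} deals with products.

\subsection{Notation and preliminaries}
We use \cite{BB} for standard facts. For $J\subseteq S$, write $x=x^Jx_J$ with $x_J\in W_J$ and $x^J$ in the set $W^J$ of minimal coset representatives. Let $\Phi_J$ be the root system of $W_J$, and $w_0(J)$ its longest element when $W_J$ is finite. For every $w$, the set $[e,w]\cap W_J$ has a maximum $w[J]$; see \cite[\S4]{RS}. We identify simple roots, simple reflections and vertices of the Dynkin diagram.

Deodhar's inequality states that $\#\{t\in T:t\le w\}\ge\ell(w)$ for all $w$ \cite{Dy2}. By \cite[Theorem 2.6.1]{BB}, $x\le\tau$ if and only if $x^{S\setminus\{q\}}\le\tau$ for all $q\in S$. Right multiplication by $b\in S$ affects only the term $q=b$. Hence
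\begin{equation}\label{eq:join}
g\le\tau\ \text{ and }\ (gb)^{S\setminus\{b\}}\le\tau\quad\text{imply}\quad gb\le\tau .
\end{equation}

Let $W$ be a finite Weyl group and $s\in\supp w$. Put $J=S\setminus\{s\}$, $v=w^J$, $u=w_J$ and $L=\supp v$. The set $L$ is connected. We call $w=vu$ a \emph{BP decomposition at $s$} if $u=w[J]$, and we keep this notation whenever one is used. The following is taken from Richmond and Slofstra \cite[\S\S3--5]{RS}. The assertion about leaves in (2) comes from \cite{Bi,BP,OY}.

\begin{theorem}\label{thm:RS}
Let $X^J_v$ denote the Schubert variety of $v$ in $G/P_J$.
\begin{enumerate}
\item $w=vu$ is a BP decomposition if and only if all elements of $L\cap J$ are left descents of $u$. In that case $w$ is (rationally) smooth if and only if $u$ and $X^J_v$ are.
\item A rationally smooth $w\ne e$ has a BP decomposition. If $W$ is irreducible and $\supp w=S$, then $w$ or $w^{-1}$ has one at a leaf of the diagram.
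\item If $v$ is the longest element of $W_L\cap W^J$, then $X^J_v$ is smooth. For simply laced $L$ there is no other rationally smooth case. If $s$ is a leaf of $L$ and $L$ is not of type $G_2$, the other rationally smooth cases are the following, in the Bourbaki numbering of $L$:
\begin{itemize}
\item $v=s_k\cdots s_n\cdots s_1$ with $1<k\le n$, singular in $B_n$ and smooth in $C_n$;
\item $v=s_1\cdots s_n$, smooth in $B_n$ and singular in $C_n$;
\item $v=s_1s_2s_3s_4$ (smooth) and $v=s_4s_3s_2s_1$ (singular) in $F_4$.
\end{itemize}
\end{enumerate}
\end{theorem}

For a BP decomposition we have
\begin{equation}\label{eq:BP}
x\in W_L,\ \ x\le w,\ \ y\le u\quad\text{imply}\quad xy\le w,
\end{equation}
because $x^J\le v$ and $x_Jy\le u$. If $v$ is the longest element of $W_L\cap W^J$, then
\begin{equation}\label{eq:refl}
\tbl_T(w)=(T\cap W_L)\cup\tbl_T(u).
\end{equation}
Indeed, $w_0(L)\le w$. Conversely, a reflection $s_\alpha\in W_LW_J$ moves the fundamental weight of $s$ by an element of the span of $L$, so $\alpha\in\Phi_J\cup\Phi_L$.

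\section{Dihedral cosets}\label{sec:faces}

\subsection{}
Let $W$ be any Coxeter group. A \emph{plane subgroup} is generated by the reflections whose roots lie in a given plane spanned by roots. It is dihedral, and two distinct reflections lie in exactly one plane subgroup. The \emph{Bruhat graph} has an edge from $x$ to $tx$ whenever $t\in T$ and $x<tx$. For a reflection subgroup $D$, each coset $Dx$ has a least element $x_0$, and $d\mapsto dx_0$ identifies the Bruhat graph of $D$ with the graph induced on $Dx$. These facts are in \cite{Dy1}; see also \cite[\S\S2--3]{GGa}. We call the length of $d$ in $D$ the \emph{level} of $dx_0$.

A \emph{face} of $[e,w]$ is a non-empty intersection with a coset of a plane subgroup $D$. It corresponds to a lower ideal of $D$. If it has a maximum, of level $k$, then its graph is regular of degree $k$. Otherwise it has two maximal elements, of the same level $k$. These have degree $k$, while the elements of level $k-1$ have degree $k+1$.

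\begin{lemma}\label{lem:face}
If $w$ is rationally smooth, then every face of $[e,w]$ has a maximum.
\end{lemma}

\begin{proof}
Suppose not. Choose $y$ of greatest length among the elements that lie one level below the maximal elements of a face without a maximum. Let $ty$ be a maximal element of that face. Then $\deg y-\deg ty$, computed in $[e,w]$, is the sum of the corresponding differences in the faces through the edge from $y$ to $ty$. A face with a maximum contributes $0$. In any other such face, the choice of $y$ forces it to be exactly one level below the maximal elements, so the contribution is $1$. Thus $\deg y>\deg ty$, a contradiction.
\end{proof}

\subsection{}
For the rest of this section $W$ is a finite Weyl group. The plane subgroups are then the parabolic subgroups of rank two.

\begin{corollary}\label{cor:res}
Let $w$ be rationally smooth and let $P$ be a parabolic subgroup. Then $[e,w]\cap P$ is the lower interval in $P$ of a rationally smooth element $w[P]$ of $P$. In particular, $\tbl(w)$ satisfies {\rm(L)}.
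\end{corollary}

\begin{proof}
The intersection is a lower ideal of $P$. By Lemma \ref{lem:face}, two upward edges from one of its vertices extend to upward paths with a common endpoint. By the diamond lemma, all maximal upward paths from $e$ end at the same element, which is therefore a maximum. All faces are regular, so the degree is constant along edges, and hence constant.
\end{proof}

\begin{lemma}\label{lem:desc}
Let $w$ be rationally smooth and $a\in\supp w$. If $a$ is a left descent of $w[D]$ for every irreducible plane subgroup $D\ni a$, then $a$ is a left descent of $w$.
\end{lemma}

\begin{proof}
The hypothesis holds automatically for reducible $D\ni a$. If $aw>w$, Deodhar's inequality gives a reflection $t\le aw$ with $t\not\le w$. Then $t\ne a$ and $at\le w$. This contradicts the hypothesis for the plane subgroup containing $a$ and $t$.
\end{proof}

\begin{lemma}\label{lem:ext}
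Suppose that $W$ has no factor $G_2$ and that $A$ satisfies {\rm(L)} in rank two. Let $w=vu$ be a BP decomposition of a rationally smooth element, with $\tbl(u)=A\cap W_J$ and $\tbl_T(w)=A\cap T$. Suppose that each top of length two that is not in $W_J$ equals $tr$ for some reflections $t\in A\cap W_L$ and $r\in A\cap W_J$. Then $\tbl(w)=A$.
\end{lemma}

\begin{proof}
An element of $A_2$ or $B_2$ is determined by the reflections below it, unless it has length two. The tops of length two agree by \eqref{eq:BP}.
\end{proof}

\section{Injectivity in arbitrary Coxeter groups}\label{sec:rigid}

In this section we prove Theorem \ref{thm:rigid}. Put $N(y)=\{t\in T:ty\le w\}$, and define $N'(y)$ likewise for $w'$. Suppose that $w\ne w'$. A minimal element of the symmetric difference of the two intervals has a lower neighbour $y\le w,w'$, and $N(y)\ne N'(y)$. Choose $y\le w,w'$ of least length with $N(y)\neq N'(y)$. By hypothesis $\ell(y)\ge2$, so $K=\supp y$ has at least two elements. Let
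\[
U=N(y)\setminus N'(y),\qquad U'=N'(y)\setminus N(y).
\]

\begin{lemma}\label{lem:swap}
Conjugation by any $a\in K$ interchanges $U$ and $U'$.
\end{lemma}

\begin{proof}
Let $r\in T$ satisfy $ry<y$, and let $t\in U$. Then $t\ne r$. Let $D$ be the plane subgroup containing $r$ and $t$, and let $F,F'$ be the faces of the two intervals on $Dy$. They have the same degree at $ry$, so their maxima $z,z'$ have the same level. Since $ty\in F\setminus F'$, we have $z=ty$ and $z'\in F'\setminus F$.

An element of $Dy$ two levels below $y$ would lie in both intervals and be adjacent to $z$, contrary to the choice of $y$. Hence $y$ has level one, and $y_0=ry$ is the least element of $Dy$. Now $z=(tr)y_0$, and the other element of $D$ with the same length as the rotation $tr$ is its inverse. Therefore $z'=(rt)y_0=(rtr)y$, so $rtr\in U'$.

By symmetry, conjugation by $r$ interchanges $U$ and $U'$. If $y=a_1\cdots a_m$ is reduced, this applies to each $r=a_1\cdots a_i\cdots a_1$. Each $a_i$ is a product of an odd number of these reflections.
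\end{proof}

Choose $t\in U\cup U'$ of least length, say $t\in U$. For $a\in K$ we have $ata\ne t$ and $\ell(ata)\ge\ell(t)$, whence $at>t$ and $ta>t$. Thus $t$ is the least element of both $W_Kt$ and $tW_K$. In particular $t\notin W_K$. The root $t(\alpha_a)$ is positive and differs from the simple root $\alpha_a$ by a non-zero multiple of the root of $t$. So it is not in the span of $K$, and it stays positive under $W_K$.

Suppose that $ay>y$ for some $a\in K$. Then $ty<tay$. Also $(tay)^{-1}\alpha_a=y^{-1}at(\alpha_a)$ is positive, so $tay<(ata)y$. Since $ata\in U'$, we get $ty\le w'$, a contradiction.

Hence $W_K$ is finite and $y=w_0(K)$. For $g\in W_K\setminus\{y\}$ we have $N(g)=N'(g)$, so the neighbour $gt$ of $g$ lies in both intervals or in neither. By Lemma \ref{lem:swap}, $yty^{-1}\in U\cup U'$, so $yt$ lies in exactly one interval. That interval contains all of $W_Kt$. The other one therefore meets $W_Kt$ in $W_Kt\setminus\{yt\}$. For distinct $a,b\in K$, its face on the coset $\langle a,b\rangle yt$ has no maximum. This contradicts Lemma \ref{lem:face} and proves Theorem \ref{thm:rigid}. \qed

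\section{Admissible sets in simply laced types}\label{sec:ade}

In this section we prove Theorem \ref{thm:ade}. Roots are normalized by $(\alpha,\alpha)=2$.

\subsection{}
We begin with necessity.

\begin{lemma}\label{lem:nec}
Condition {\rm(L)} implies {\rm(A1)--(A3)}. The table of a rationally smooth element satisfies {\rm(D)}.
\end{lemma}

\begin{proof}
Condition (A1) is (L) in rank two. The remaining instances of (A2) and (A3) take place in parabolic subgroups of type $A_3$. There (A3) is a case of downward closure. Condition (A2) says that the two $3$-cycles $(1\,j\,4)$ and $(1\,k\,4)^{-1}$ can lie in the table only if $(1\,4)$ does, which is part of \cite[Theorem 1.1]{GL}.

For (D), Corollary \ref{cor:res} lets us assume that $W$ has type $D_4$. By (A1) it is enough to exclude $\delta+\gamma\to\alpha$. If this relation held, a reduced word of $w$ would contain the subword $s_\gamma s_\delta s_\alpha$. The letter $s_\beta$ occurs before or after this $s_\delta$, so $s_\beta s_\delta s_\alpha\le w$ or $s_\gamma s_\delta s_\beta\le w$. By \eqref{eq:join}, $\delta+\beta\to\alpha$ or $\delta+\gamma\to\beta$. Each contradicts a hypothesis of (D), by (A1).
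\end{proof}

\subsection{}
Conversely, let $A$ satisfy (A1)--(A3) and (D). We argue by induction on the rank. By (A1), $I$ is a lower ideal of the root poset. We may assume that $W$ is irreducible. We may also assume that $I$ contains all simple roots, since otherwise $A$ lies in a proper standard parabolic subgroup.

\begin{lemma}
A minimal root $\gamma\in\Phi^+\setminus I$ is the sum of the vertices of a path $(\delta_0,\dots,\delta_m)$ in the diagram such that $\delta_0+\dots+\delta_{i-1}\Rightarrow\delta_i+\dots+\delta_m$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
Let $\gamma$ have height $m+1$, so that $\sum_{\alpha>0}(\alpha,\gamma)=2m+2$. The terms with $(\alpha,\gamma)=-1$ cancel against those of the roots $\alpha+\gamma$. Hence $\gamma$ has exactly $m$ unordered decompositions into two positive roots. By minimality and (A1), they can be written as $\alpha_i\Rightarrow\gamma-\alpha_i$ for $1\le i\le m$. By (A2), the roots $\alpha_1,\dots,\alpha_m$ and $\alpha_{m+1}=\gamma$ have mutual inner products $1$. Their differences are thus roots, so we may number them so that $\alpha_i$ has height $i$. Then $\delta_0=\alpha_1$ and $\delta_i=\alpha_{i+1}-\alpha_i$ are simple roots, with the Gram matrix of a path.
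\end{proof}

We call these directed paths \emph{barriers}. They have the following properties.
\begin{itemize}
\item[(B1)] A positive root is in $I$ if and only if its support contains no barrier.
\item[(B2)] If $\alpha\Rightarrow\beta$, then some barrier starts in $\supp\alpha$ and ends in $\supp\beta$.
\item[(B3)] Two barriers that lie on a common path and share an edge have the same direction.
\end{itemize}
The first is clear. So is the second if $\gamma=\alpha+\beta$ is minimal outside $I$. Otherwise there is a simple root $\delta$ with $\gamma-\delta\in\Phi^+\setminus I$. Then $\delta\ne\alpha,\beta$, and one of $(\alpha,\delta)$, $(\beta,\delta)$ equals $1$. By (A3), $\alpha-\delta\Rightarrow\beta$ or $\alpha\Rightarrow\beta-\delta$, and (B2) follows by induction on height.

For (B3), write the two barriers as intervals $[i,j]$ and $[i',j']$ with $i<i'<j<j'$. The roots of $[i,j-1]$ and $[j,j']$ lie in $I$ and their sum does not. By (A3), the arrow between them determines the direction of both barriers.

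For $s\in S$, let $Q(s)$ be the set of vertices $a$ such that the path from $s$ to $a$ contains no barrier.

\begin{lemma}\label{lem:leaf}
There is $s\in S$ such that no barrier ends in $Q(s)$, or no barrier starts in $Q(s)$.
\end{lemma}

\begin{proof}
We may assume that a barrier exists. If there is a branch vertex $\delta$, call the components of $S\setminus\{\delta\}$ legs.

Suppose first that the diagram is a path, or that some barrier lies in the union of a leg and $\delta$. Let $s$ be an end of that path, or the leaf of that leg. Exactly one edge leaves $Q(s)$, and it belongs to a barrier $B$ contained in $Q(s)$ together with the next vertex. Any barrier with an endpoint in $Q(s)$ uses this edge and lies on a common path with $B$. Now apply (B3).

Otherwise every barrier joins two different legs. Write $X<Y$ if a barrier goes from the leg $X$ to the leg $Y$. By (B3) this excludes $Y<X$. If there is no chain $X<Y<Z$, then one leg contains the starts of all barriers, or the ends of all barriers, and we take its leaf.

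Suppose that $X<Y<Z$. Let $s$ and $y$ be the leaves of $X$ and $Y$, and let $z$ be the end of any barrier from $Y$ to $Z$. Write $\hat x$ for the sum of the path from $\delta$ to a vertex $x$, with $\delta$ omitted. By (A1), (B1) and (B2), we have $\hat s\Rightarrow\delta+\hat y$ and $\hat y\Rightarrow\delta+\hat z$. Condition (D) gives $\hat s\Rightarrow\delta+\hat z$. Thus $z\notin Q(s)$, and $X<Z$ by (B2). All the remaining barriers therefore start in $X$, so they too end outside $Q(s)$.
\end{proof}

\subsection{}
Take $s$ as in Lemma \ref{lem:leaf}, and put $L=Q(s)$ and $J=S\setminus\{s\}$. By induction, $A\cap W_J=\tbl(u)$ for a smooth $u\in W_J$. Inverting $A$ and $u$ reverses all arrows and barriers, so we may assume that no barrier ends in $L$. Then (B1) gives $I=\Phi_L^+\cup(I\cap\Phi_J)$. By (B2), there is no relation $\beta\Rightarrow\alpha$ with $\alpha\in\Phi_L$.

Lemma \ref{lem:desc} now shows that the elements of $L\cap J$ are left descents of $u$. Let $v$ be the longest element of $W_L\cap W^J$. Then $w=vu$ is a BP decomposition of a smooth element, and $\tbl_T(w)=A\cap T$ by \eqref{eq:refl}. If $\alpha\Rightarrow\beta$ and $\alpha+\beta\notin\Phi_J$, then one of the two roots lies in $\Phi_L$ and the other in $\Phi_J\setminus\Phi_L$. The former must be $\alpha$. Lemma \ref{lem:ext} gives $\tbl(w)=A$, which proves Theorem \ref{thm:ade}. \qed

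\section{Admissible sets in types $B$, $C$ and $F$}\label{sec:BF}

This section depends only on the Coxeter system, so we do not distinguish $B_n$ from $C_n$.

\subsection{}
The group $B_n$ permutes the letters $1<\dots<n<\bar n<\dots<\bar1$, and $S_n$ permutes the unbarred ones. In either group, let $r_{ij}$ be the reflection interchanging the letters $i$ and $j$, and let $k^+$ be the successor of $k$. Put $J=S\setminus\{s_1\}$, so that $W_J$ is the stabilizer of $1$. The set $W^J$ is a chain of elements $c_k$ with $c_k(1)=k$. For $1<k<\bar1$ we have
\begin{equation}\label{eq:row}
c_k=d_ks_1,\qquad r_{1k}=c_kd_k^{-1},
\end{equation}
where $d_k$ is the shortest element of $W_J$ sending $2$ to $k$. In type $B$, $c_{\bar1}=r_{1\bar1}$. In type $A$, conditions involving $\bar1$ are to be ignored.

In $B_n$ let $\sigma=s_1\cdots s_n\,w_0(S\setminus\{s_n\})$. This is a rationally smooth involution. The reflections below it are the $r_{ij}$ with $i<j\le n$ and the $r_{i\bar i}$. The next lemma is a form of the factorizations in \cite{Bi}.

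\begin{lemma}\label{lem:row}
Let $w$ be rationally smooth, of type $A$ or $B$.
\begin{enumerate}
\item If $w(1)=\bar1$, or equivalently $r_{1\bar1}\le w$, then $w$ is $w_0(S)$ or $\sigma$.
\item Otherwise put $k=\min(w(1),w^{-1}(1))$. Then $r_{1j}\le w$ if and only if $1<j\le k$. If $w(1)=k>1$, then $w=c_kw_J$ is a BP decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), take a BP decomposition $vu$ of $w^{\pm1}$ at a leaf. Since $r_{1\bar1}\le w$, the element $v$ has full support, and $v=c_{\bar1}$ if the leaf is $s_1$. Theorem \ref{thm:RS} leaves only the two stated elements.

In (2) we may assume $w(1)=k>1$. Clearly $r_{1j}\le w$ implies $j\le k$. Conversely, $w_J^{-1}(2)=w^{-1}(1)\ge k$. So for $1<j\le k$ we have $d_j^{-1}\le w_J$, and $r_{1j}\le w$ by \eqref{eq:row}. Counting reflections now gives $\ell(w)=\ell(c_k)+\ell(w[J])$, whence $w_J=w[J]$.
\end{proof}

Suppose that $A$ satisfies (L) in rank two, and that $r_{1j}\in A$ exactly for $1<j\le k$, where $k<\bar1$. An irreducible plane subgroup not contained in $W_J$ has simple reflections $r_{1i},r_{ij}$ with $1<i<j<\bar1$. Its top has length two exactly when $i\le k<j$ and $r_{ij}\in A$. We then call $(i,j)$, or the corresponding pair of roots, a \emph{gap}. The gap is \emph{positive} if the top is $r_{1i}r_{ij}$, and \emph{negative} otherwise.

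\begin{lemma}\label{lem:gap}
In case {\rm(2)} of Lemma \ref{lem:row}, all gaps of $\tbl(w)$ have the same sign. If none is negative, then $w(1)=k$.
\end{lemma}

\begin{proof}
A positive gap forces $w^{-1}(1)>k$, and a negative one forces $w(1)>k$. This proves the first claim. Suppose that $w(1)>k$. Then $k>1$ and $w^{-1}=c_ky$ is a BP decomposition, with $y^{-1}(2)=w(1)>k$. So $y$ does not preserve the set of letters $\le k$, and the simple reflection $r_{kk^+}$ lies below $y$. By \eqref{eq:BP}, $r_{1k}r_{kk^+}\le w^{-1}$. Thus $(k,k^+)$ is a negative gap.
\end{proof}

\begin{proposition}\label{prop:B}
Every admissible set $A$ of $B_n$ is the table of a rationally smooth element.
\end{proposition}

\begin{proof}
We may assume $n\ge4$. By induction, $A\cap W_J=\tbl(u)$ with $u$ rationally smooth. Call a set $X\ni1$ of letters \emph{small} if $X=\bar X$ and $\#X\le6$, or if $X\cap\bar X=\emptyset$ and $\#X\le4$. The $r_{ij}$ with $i,j\in X$ generate a parabolic subgroup of type $B$ or $A$ and of rank at most three, acting on the ordered set $X$ in the standard way. Let $w_X$ be the element of this subgroup given by (L). Any four letters that include $1$ lie in a small set.

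Suppose that $r_{1\bar1}\in A$. For each small $X=\bar X$ with six letters, $w_X$ is the longest element or $\sigma$. The first alternative holds if and only if $r_{1\bar i}\in A$, for any given $i\in X$ with $1<i\le n$. So the same alternative holds for all such $X$, and $A\cap T$ equals $T$ or $\tbl_T(\sigma)$. No top then has length two, so $A$ equals $\tbl(w_0(S))$ or $\tbl(\sigma)$.

Suppose that $r_{1\bar1}\notin A$. Lemma \ref{lem:row}, applied to the $w_X$, gives $k<\bar1$ such that $r_{1j}\in A$ exactly for $1<j\le k$. If $k=1$ then $A=\tbl(u)$, so let $k>1$.

Let $(i,j)$ be a gap. Then so is $(k,k^+)$, because $r_{kk^+}\in\supp r_{ij}$. We claim that these two gaps have the same sign. If $j=\bar i$ and $k=n$, they lie in one small set, and Lemma \ref{lem:gap} applies. If $j=\bar i$ and $k<n$, then $(i,k^+)$ is a gap, by (L) in the plane subgroup on the letters $i,k^+,j$. In the remaining cases $(k,j)$ is a gap, by (L) on the letters $i,k,j$. This intermediate gap shares a small set with each of the first two, and the claim follows. After inverting $A$ if necessary, no gap is negative.

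Let $a=r_{ii^+}\in J\cap\supp c_k$, where $i\le n$ and $i^+\le k$. Let $D\subseteq W_J$ be an irreducible plane subgroup containing $a$. Then $D$ is the stabilizer of $1$ in the group of a small set $X\ni i,i^+$. By Lemmas \ref{lem:gap} and \ref{lem:row}, $w_X$ has a BP decomposition whose second factor is $u[D]$ and whose first factor involves $a$. So $a$ is a left descent of $u[D]$. By Lemma \ref{lem:desc}, it is a left descent of $u$.

Hence $w=c_ku$ is a BP decomposition of a rationally smooth element. Exactly $\ell(c_k)$ reflections below $w$ lie outside $W_J$, and by \eqref{eq:row} they are the $r_{1j}$ with $j\le k$. Lemma \ref{lem:ext} gives $\tbl(w)=A$.
\end{proof}

\subsection{}
Now let $A$ be an admissible set of $F_4$. Write $[a,b,c]$ for the parabolic subgroup of Coxeter type $B_3$ with simple roots $a,b,c$, where the double edge joins $b$ and $c$. Its \emph{base} is $\langle s_b,s_c\rangle$. Its \emph{row} consists of the roots of $r_{12},r_{13},r_{1\bar3},r_{1\bar2}$, in this order, and its \emph{apex} is the root of $r_{1\bar1}$. Call a subgroup \emph{full} if all its positive roots are in $I$. Lemmas \ref{lem:row} and \ref{lem:gap} give the following.
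\begin{itemize}
\item[(R1)] If the apex is in $I$, the group is full or carries the table of $\sigma$. In the latter case $I$ contains just the first two roots of the row, and the base has top $s_bs_cs_b$. In both cases there are no gaps.
\item[(R2)] Otherwise $I$ meets the row in an initial segment, and all gaps have the same sign.
\item[(R3)] If the second root of the row is in $I$, then $s_b$ is a descent of the top of the base: on the left if no gap is negative, and on the right if no gap is positive. If the third root is in $I$, the base is full.
\end{itemize}

Put $J=\{s_2,s_3,s_4\}$. By (L), $A\cap W_J=\tbl(u)$ with $u$ rationally smooth. Realize $\Phi_J$ by $\alpha_4=\epsilon_1-\epsilon_2$, $\alpha_3=\epsilon_2-\epsilon_3$ and $\alpha_2=2\epsilon_3$. We name the positive roots outside $\Phi_J$, other than the highest root, by their projections to the span of $\Phi_J$. These are the vertices $(\pm\pm\pm)$ of a cube and the centres $\pm\epsilon_i$ of its facets. The vertices and centre of each facet are the row and apex of a \emph{facet group}, whose base lies in $W_J$. Put
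\begin{align*}
p_1,\dots,p_5&=(---),\ (--+),\ (-+-),\ (-++),\ -\epsilon_1,\\
q_1,\dots,q_5&=\epsilon_1-\epsilon_2,\ \ \epsilon_1-\epsilon_3,\ \ \epsilon_1+\epsilon_3,\ \ \epsilon_1+\epsilon_2,\ \ 2\epsilon_1.
\end{align*}
These are the rows and apexes of $G_0=\langle s_1,s_2,s_3\rangle$ and $G_0'=W_J$. The symmetry of the Coxeter diagram acts on reflections, and hence on positive roots. It interchanges $p_i$ with $q_i$, $2\epsilon_3$ with $\epsilon_2-\epsilon_3$, and $2\epsilon_2$ with $\epsilon_2+\epsilon_3$. Writing $ij$ for a non-orthogonal pair $(p_i,q_j)$, we shall use the following groups.
\[
\begin{array}{l|l|l}
\text{group}&\text{start of the row}&\text{pairs }ij\text{ in the group}\\\hline
G_1=[p_1,2\epsilon_3,q_2]&p_1,\ p_2&13,\ 15,\ 22,\ 25\\
G_2=[p_1,2\epsilon_2,q_1]&p_1,\ p_3&14,\ 15,\ 31,\ 35\\
G_3=[p_2,2\epsilon_2,q_1]&p_2,\ p_4&24,\ 25,\ 41,\ 45\\
G_4=[p_3,2\epsilon_3,q_2]&p_3,\ p_4&33,\ 35,\ 42,\ 45\\
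G_5=[q_5,p_1,\epsilon_2+\epsilon_3]&q_5,\ (+--),\ (+++)&15,\ 45,\ 55
\end{array}
\]
The apexes of these groups have full support; that of $G_5$ is $\epsilon_1$. Their images $G_i'$ under the symmetry contain the transposed pairs. Every pair $ij$ occurs in some $G_l$ or $G_l'$.

A \emph{cross pair} $(\alpha,\beta)$ consists of the simple roots $\alpha\notin\Phi_J$ and $\beta\in\Phi_J$ of an irreducible plane subgroup whose top has length two. It is \emph{positive} if the top is $s_\alpha s_\beta$. If $\alpha$ is a vertex, the cross pair is a gap of a facet group, with the same sign.

\begin{proposition}\label{prop:F}
Every admissible set $A$ of $F_4$ is the table of a rationally smooth element.
\end{proposition}

\begin{proof}
By (L) in rank two, $I$ is closed under simple reflections that take a root to a lower positive root.

\emph{Case 1: some root of $I$ has full support.} Such a root can be lowered to $(+--)$ or to $-\epsilon_2$. By the symmetry we may assume $(+--)\in I$. Then $p_1,p_2,p_3\in I$. Applying (R3) to the three facets through $p_1$ gives $u=w_0(J)$. The apex of $G_1'$ is $(+--)$, so by (R1) the roots $-\epsilon_1,-\epsilon_2,-\epsilon_3$ are all outside $I$ or all in $I$.

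Suppose that they are outside $I$. Then $p_4\notin I$, since otherwise the base of $G_5$ would have top $s_cs_bs_c$, contrary to (R3). Hence $I\setminus\Phi_J=\{p_1,p_2,p_3,(+--)\}$. Any two of these vertices share a facet, so all tops of length two outside $W_J$ come from cross pairs. The six edges of the cube leaving this set give cross pairs that link all six facets. By (R2) all cross pairs have the same sign, which we may take to be positive. Lemma \ref{lem:ext} gives $A=\tbl(s_4s_3s_2s_1u)$.

Suppose that they are in $I$. By (R1), the three facet groups through $p_1$ are full. Assume $(+++)\notin I$. Then no $\epsilon_i$ is in $I$, by (R1). By (R2) in the facets with centres $\epsilon_1$ and $\epsilon_2$, the cross pairs
\[
((+--),\epsilon_2+\epsilon_3),\qquad ((++-),2\epsilon_3),\qquad (p_4,q_5)
\]
have the same sign. But in $G_5$ the roots $(+--)$ and $q_5$ both belong to the row, so (R2) gives the first and third pairs opposite signs. Hence $(+++)\in I$. The group $[\epsilon_2+\epsilon_3,q_1,p_3]$ has apex $(+++)$ and contains $-\epsilon_3$, so it is full by (R1). Thus $I$ contains the highest short root $\epsilon_1$. By (R1) again, $G_5$ is full, so $I$ contains the highest root. Therefore $A=\tbl(w_0(S))$.

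\emph{Case 2: no root of $I$ has full support.} By the symmetry we may assume that $I$ contains at most as many of the $p_i$ as of the $q_i$. If one of $G_0,G_0'$ carries the table of $\sigma$, then (R1) and (R3) allow at most one root from the row and apex of the other. Hence $I\setminus\Phi_J=\{p_1,\dots,p_k\}$ for some $k$, and $q_1,\dots,q_k\in I$ if $k\ge2$. We may assume $k\ge1$. All tops of length two outside $W_J$ come from cross pairs. These are the gaps of $G_0$ and the pairs $ij$ with $p_i,q_j\in I$. We claim that they all have the same sign. By (R2), this is so for the pairs $ij$ within each $G_l$ or $G_l'$.

If $k\ge4$, then $G_0$ has no gaps. The pairs $22,31,13,41,14,42,24$ link the groups $G_l,G_l'$ with $1\le l\le4$. The pair $55$, if it occurs, is linked to $15$ by $G_5$.

If $k\le3$, each cross pair $ij$ lies in one of $G_1,\dots,G_4$. Suppose that such a group $[a,b,c]$ has a gap and that $a$ is the only root of its row in $I$. Then $(a,b)$ is a gap that it shares with $G_0$. This leaves $G_1$ for $k=2$, and $G_1,G_2$ for $k=3$.
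\begin{itemize}
\item For $k=2$, the pair $22$ links $G_1$ to $G_1'$. The base of $G_1'$ gives the gap $(p_2,\epsilon_2-\epsilon_3)$ of $G_0$, which by (R3) has the sign of $22$.
\item For $k=3$, the pairs $22,31,13$ link $G_1,G_1',G_2,G_2'$. The base of $G_2'$ gives the gap $(p_1,\epsilon_2+\epsilon_3)$ of $G_0$, which by (R3) has the sign of $13$.
\end{itemize}
This proves the claim. After inversion, we may assume that all cross pairs are positive.

The irreducible plane subgroups of $W_J$ containing $s_2$ are the bases of $G_0$ and $G_1$. So for $k\ge2$, (R3) and Lemma \ref{lem:desc} make $s_2$ a left descent of $u$. For $k\ge3$ the same holds for $s_3$. Indeed, the irreducible plane subgroups of $W_J$ containing $s_3$ are then full, except perhaps the one with simple roots $\alpha_3,q_3$. If that one is not full, then $(q_3,\alpha_3)$ and $(q_3,p_3)$ are gaps of $G_4'$, so its top is $s_3s_{q_3}$.

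Let $v$ be the element of length $k$ in $G_0\cap W^J$. Then $vu$ is a BP decomposition of a rationally smooth element. By \eqref{eq:row}, its $k$ reflections outside $W_J$ are those of $p_1,\dots,p_k$. Lemma \ref{lem:ext} gives $A=\tbl(vu)$.
\end{proof}

\section{The main bijection}\label{sec:main}

The table of a rationally smooth element is admissible by Corollary \ref{cor:res} and Lemma \ref{lem:nec}. Every admissible set arises in this way: treat each irreducible factor by Lemma \ref{lem:nec} and Theorem \ref{thm:ade}, by Proposition \ref{prop:B} or \ref{prop:F}, or, for $G_2$, by (L) itself.

\subsection{}
The next proposition gives \eqref{eq:max}, and with it injectivity.

\begin{proposition}
Let $w$ be rationally smooth and $\tau\in W$. If $\tbl_T(\tau)=\tbl_T(w)$ and $\tbl(\tau)\subseteq\tbl(w)$, then $\tau\le w$.
\end{proposition}

\begin{proof}
By induction on the rank, $\tau[K]\le w[K]$ for all $K\subsetneq S$. That is,
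\begin{equation}\label{eq:proper}
x\le\tau\ \text{ and }\ \supp x\ne S\quad\text{imply}\quad x\le w.
\end{equation}
We may thus assume that $W$ is irreducible and $\supp w=S$. We may also assume that the rank $n$ is at least three, since otherwise $\tau\in\Cc$. After inverting both elements if necessary, $w=vu$ is a BP decomposition at a leaf $s$. By \eqref{eq:proper}, $\tau_J\le u$. So it suffices to show that $\tau^J\le v$.

If not, choose $x\in W^J$ minimal with $x\le\tau$ and $x\not\le v$. Then $x\not\le w$, so $\supp x=S$. We reach a contradiction by finding $z\in\tbl(\tau)$ with $z\ge x$.

\emph{Suppose that $L=S$.} Then $u=w_0(J)$, and $v$ is one of the elements listed in Theorem \ref{thm:RS}(3). For $v=s_1\cdots s_n$ in $B_n$, the only minimal element of $W^J\setminus[e,v]$ is $s_ns_{n-1}s_n$. For $v=s_1s_2s_3s_4$ in $F_4$ it is $s_3s_2s_3s_4$, and the other case in $F_4$ is symmetric. These do not have full support. So we are in $B_n$ with $s=s_1$ and $x=c_j$ for some letter $j>\bar n$. If $j=\bar1$, take $z=x$. Otherwise take $z=r_{2j}s_1$. We have $r_{2j}\in\tbl_T(w)=\tbl_T(\tau)$ and $z^J=x$, so $z\le\tau$ by \eqref{eq:join}.

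\emph{Suppose that $L\ne S$}, and let $c\in S\setminus L$. In a reduced word of $x$, each letter but the last is followed somewhere by a letter adjacent to it in the diagram. Hence $x$ lies above the product along the path from $c$ to $s$. This product is in $W^J$ and is not below $v$, so it equals $x$. The diagram is therefore a path, which we number so that
\[
x=s_1\cdots s_n,\qquad s=s_n,\qquad L=\{s_2,\dots,s_n\}.
\]
We have $s_2\cdots s_n\le v$, and $s_1\cdots s_{n-1}\le u$ by \eqref{eq:proper}. Since $s_2,\dots,s_{n-1}$ are left descents of $u$, the reflections
\[
t=s_2\cdots s_n\cdots s_2,\qquad t'=s_{n-1}\cdots s_1\cdots s_{n-1}
\]
lie below $w$, and hence below $\tau$. Put $t''=s_1\cdots s_{n-1}\cdots s_1$.

If $t''\le\tau$, then $z=t''s_n$ has $z^J=x$, and $z\le\tau$ by \eqref{eq:join}. This covers the case where $\{s_1,\dots,s_{n-1}\}$ is simply laced, since then $t''=t'$. If $L$ is simply laced, then $t=s_n\cdots s_2\cdots s_n$, and the same argument for $\tau^{-1}$ shows that $z=s_1t$ will do.

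There remains $F_4$ with $t''\not\le\tau$. In a reduced word of $\tau$, choose subwords $s_1s_2s_3s_4$ and $s_3s_2s_1$; the second exists because $t'\le\tau$. As $t''\not\le\tau$, the $s_2$ of the second precedes the $s_3$ of the first. Using the later of the two letters $s_2$, we get $s_1s_3s_2s_3s_4\le\tau$. Now $z=t's_4=(s_1s_3s_2s_3s_4)s_1$ lies above $x$, and $z\le\tau$ by \eqref{eq:join}.
\end{proof}

\subsection{}
It remains to prove the smoothness criterion. For a parabolic subgroup $P$, the Schubert variety of $w[P]$ is a connected component of the fixed locus of a subtorus on $X_w$; compare \cite{BBr}. So it is smooth if $X_w$ is.

Conversely, let $w$ be rationally smooth, with all tops smooth. By induction we may assume that $W$ is irreducible of rank at least three and that $\supp w=S$. Smoothness is invariant under inversion, so we may take a BP decomposition $w=vu$ at a leaf. Here $u$ is smooth by induction, and $w[L]=v\,w_0(L\cap J)$. Suppose that $X_v^J$ is singular, and use the list in Theorem \ref{thm:RS}(3).

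If $L$ has type $B_n$, the top of the plane subgroup on the letters $1,n,\bar n,\bar1$ is $r_{1\bar n}$. If $L$ has type $C_n$, the top of $\langle s_{n-1},s_n\rangle$ is $s_{n-1}s_ns_{n-1}$. Both tops are singular, by the case $n=2$ of the list. In $F_4$, restriction to $\{s_1,s_2,s_3\}$ gives $s_3s_2s_1w_0(\{s_2,s_3\})$, which is the case $B_3$. Each case is a contradiction, so $w$ is smooth. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Compatible orders}\label{sec:orders}

In this section we prove Theorem \ref{thm:prod}.

\subsection{}
Suppose that $W$ is not simply laced. It has a standard parabolic subgroup of type $B_2$ or $G_2$, in which one of the two elements of length three is smooth \cite[\S3]{RS}. Write this element as $w=sts$, so that $\tbl_T(w)=\{s,t,sts\}$. Consider the character of $\langle s,t\rangle$ with $s\mapsto-1$ and $t\mapsto1$. It takes the value $1$ on $w$, and $-1$ on the product of these three reflections in any order. This proves part (2).

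\subsection{}
Let $W$ be simply laced and let $w\ne e$ be smooth. We use induction on $\ell(w)$. By Theorem \ref{thm:RS}, there is a BP decomposition $w=vu$ in which $v$ is the longest element of $W_L\cap W^J$. By \eqref{eq:refl}, $I$ is the union of $I\cap\Phi_J$ and $I_1=\Phi_L^+\setminus\Phi_J$. We have
\begin{equation}\label{eq:first}
\alpha\in I_1,\ \ \beta\in I\setminus\Phi_L,\ \ (\alpha,\beta)\ne0\quad\text{imply}\quad\alpha\Rightarrow\beta.
\end{equation}
Indeed, $\alpha-\beta$ has coefficients of both signs, so it is not a root. Thus $\alpha+\beta$ is a root. It lies outside $I$, and $s_\alpha s_\beta\le w$ by \eqref{eq:BP}.

The compatible orders for $w_0(L)$ are the convex orders of $\Phi_L^+$. By \cite{Pa}, they are the sequences of reflections $a_1\cdots a_j\cdots a_1$ attached to reduced words $a_1a_2\cdots$ of $w_0(L)$. The product of the first $j$ reflections is $a_j\cdots a_1$, and these reflections are exactly its right inversions.

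Since $I_1$ is the set of right inversions of $v$, some convex order of $\Phi_L^+$ begins with $I_1$. List $I_1$ in that order, and follow it by a compatible order for $u$. The result is compatible. Indeed, a triple $\alpha,\beta,\alpha+\beta$ in $\Phi_L^+$ that meets $I_1$ has at most one member in $\Phi_J$, so it is ordered as in the convex order. The other pairs that meet $I_1$ are covered by \eqref{eq:first}.

\subsection{}
Now let $t_1\prec\dots\prec t_m$ be any compatible order. Its restrictions to $W_J$, $W_L$ and $W_{L\cap J}$ are compatible for $u$, $w_0(L)$ and $w_0(L\cap J)$. Let $u_i$, $z_i$ and $y_i$ be the ordered products of those among $t_1,\dots,t_i$ that lie in these three subgroups, respectively. Comparing right inversions gives $y_i=(z_i)_J$. So $v_i=z_iy_i^{-1}$ lies in $W^J$, and its length is the number of $j\le i$ with $t_j\notin W_J$.

We claim that
\begin{equation}\label{eq:conj}
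u_itu_i^{-1}=y_ity_i^{-1}\qquad\text{for all }t\in\{t_{i+1},\dots,t_m\}\setminus W_J.
\end{equation}
This is trivial for $i=0$, and nothing changes in a step with $t_i\notin W_J$. If $t_i\notin W_L$, then $t_i$ commutes with $t$, by \eqref{eq:first} and compatibility, and the claim follows from the case $i-1$.

Let $t_i\in W_{L\cap J}$. Then $t'=t_itt_i$ lies in $W_L\setminus W_J$. If $t'\ne t$, the root of $t_i$ is not the sum of the roots of $t$ and $t'$, so $t_i$ does not lie between them. Hence $t'\succ t_i$ in every case. Applying the case $i-1$ to $t'$ proves \eqref{eq:conj}.

It follows by induction on $i$ that $t_1\cdots t_i=v_iu_i$. If $t_i\in W_J$, then $v_i=v_{i-1}$ and $u_i=u_{i-1}t_i$. Otherwise \eqref{eq:conj} gives
\[
v_{i-1}u_{i-1}t_i=v_{i-1}(y_{i-1}t_iy_{i-1}^{-1})u_{i-1}=v_iu_i.
\]
By the induction hypothesis for $u$, the length of $u_i$ is the number of $j\le i$ with $t_j\in W_J$, and $u_m=u$. Therefore $\ell(t_1\cdots t_i)=\ell(v_i)+\ell(u_i)=i$ for all $i$, and $t_1\cdots t_m=vu=w$. This proves part (1). \qed

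\end{document}
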